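# Minimax rates in adapted Wasserstein distance for dependent and heavy-tailed observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the law of a $T$-step process in $\mathbb R^d$ with Lipschitz kernels and a moment of order $q>1$ from $N$ dependent observations. If the strong mixing coefficients are $O(s^{-a})$ for some $a>0$, the minimax rate in adapted Wasserstein distance is
$$N^{-1/(d(T-1)+\kappa)},\qquad \kappa=\max\Big\{2,\ d,\ \Big(1+\frac1a\Big)\frac q{q-1}\Big\},$$
up to logarithms when the maximum is attained more than once. We also find the optimal dependence on the $\eta$-mixing coefficients of Mirmominov and Wiesel. A single estimator attains these rates without knowing the dependence structure. Finally, we prove that the unsmoothed adapted empirical measure is strongly consistent under mixing, with no regularity assumption on the kernels.

## 1. Introduction

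### 1.1 Setting

Fix $d\ge1$ and $T\ge2$, and put $m=d(T-1)$. We use the maximum norm $|\cdot|$ on $\mathbb R^d$ and $|x|=\sum_t|x_t|$ on paths. Other norms only change constants.

For a law $\mu$ on $\mathcal X=(\mathbb R^d)^T$, let $k_t(x_{1:t})$ be the conditional law of $x_{t+1}$ given $x_{1:t}$, with $k_0$ the law of $x_1$. A coupling of two laws is *bicausal* if at each step, given both pasts, it couples the two kernels. The adapted Wasserstein distance $\mathcal{AW}$ is the infimum of $\int|x-y|\,d\pi$ over bicausal couplings $\pi$. It is a metric [PP]. We write $\mathcal W$ for the ordinary 1-Wasserstein distance.

For $L>0$ and $q\in(1,\infty]$, let $\mathcal K(L,q)$ be the class of laws $\mu$ such that:

- $\|x_t\|_{L^q(\mu)}\le1$ for all $t$ (the value 1 is a normalisation, obtained by scaling);
- each $k_t$ is $L$-Lipschitz for $\mathcal W$ on a Borel set of full measure.

We observe $X^1,\dots,X^N$, each with law $\mu$. Put $\mu^N=\frac1N\sum_i\delta_{X^i}$ and $\zeta_N=\mu^N-\mu$. The *adapted empirical measure* of [BBBW] is
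$$\widehat\mu_h=\frac1N\sum_{i=1}^N\delta_{(\varphi_h(X^i_1),\dots,\varphi_h(X^i_T))},$$
where $\varphi_h$ maps each cube of the lattice $h\mathbb Z^d$ to its centre. The standard mesh is $\Delta_N=N^{-1/(m+(2\vee d))}$.

### 1.2 Previous results

Let $\eta(s)$ be the supremum, over $j$ and over Borel sets $E_i$ for which the conditioning is defined, of
$$\operatorname{TV}\Big(\operatorname{Law}(X^{j+s}\mid X^i\in E_i,\ i\le j),\ \operatorname{Law}(X^{j+s}\mid X^i\in E_i,\ i<j)\Big).$$
Put $\Gamma_\eta=1+2\sum_{s=1}^{N-1}\eta(s)$. For compactly supported laws with Lipschitz kernels, Mirmominov and Wiesel [MW, Theorem 4.2] prove
$$\mathbb E\,\mathcal{AW}(\mu,\widehat\mu_{\Delta_N})\le C\,\Gamma_\eta^{1/2}\begin{cases}N^{-1/(T+1)},&d=1,\\ N^{-1/(2T)}\log (N+1),&d=2,\\ N^{-1/(dT)},&d\ge3.\end{cases}\tag{1}$$
This extends the i.i.d. bound of [BBBW]. For unbounded laws, [MW, Theorem 4.6] gives the bound
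$$C\,\Gamma_\eta^{1/2}\big(N^{-1/(\bar dT)}+N^{-(p-1)/(pT)}\big),\qquad \bar d=d+\mathbf 1_{\{d\le2\}}.\tag{2}$$
It assumes a uniform $p$-th moment condition on the noise of the kernels and a sufficiently high moment of $\mu$. In the i.i.d. case (2) is due to Acciaio and Hou [AH], who also weaken the moment condition with a non-uniform grid. Almost sure consistency under mixing is proved in [MW] only for continuous kernels, or after Gaussian smoothing.

Two other works are close to ours.

- Park, Moon and Kim [PMK] find the minimax rate for estimating one conditional law in integrated $\mathcal W$-loss from bounded i.i.d. data, including the exact logarithm for $d=2$. The bounded i.i.d. case of Theorem 1 is essentially their result combined with the reduction in [BBBW]. We do not claim that case as new.
- Deb and Mukherjee [DM] show that empirical processes over rich bounded classes can keep their i.i.d. rates under non-summable $\beta$-mixing.

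### 1.3 New results

Let
$$\alpha(s)=\sup\big\{|\mathbb P(E\cap F)-\mathbb P(E)\mathbb P(F)|:\ j\ge1,\ E\in\sigma(X^i,i\le j),\ F\in\sigma(X^i,i\ge j+s)\big\}$$
be the strong mixing coefficient. We consider two conditions, neither of which requires stationarity. Each comes with an effective sample size $n$ and an index $\lambda$.

- **(M)** $\alpha(s)\le As^{-a}$ for all $s\ge1$, where $A,a>0$. Put $n=N$ and $\lambda=1+1/a$.
- **(V)** $\operatorname{Var}\sum_{i\le N} g(X^i)\le\Gamma N\mu(g\ne0)$ for all Borel $g$ with $|g|\le1$, where $1\le\Gamma\le N$. Put $n=N/\Gamma$ and $\lambda=1$.

Condition (V) contains the setting of [MW]. Indeed, taking $E_i=\mathcal X$ for $i<j$ gives $|\mathbb E[g(X^{j+s})\mid X^j]-\mu(g)|\le2\eta(s)$ almost surely. Hence
$$|\operatorname{Cov}(g(X^j),g(X^{j+s}))|\le2\eta(s)\,\mu(g\neq0),$$
and (V) holds with $\Gamma=\min(N,2\Gamma_\eta)$.

With $q/(q-1)=1$ for $q=\infty$, define
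$$\gamma=\frac{\lambda q}{q-1},\qquad\kappa=\max\{2,d,\gamma\},\qquad
\rho(n)=\begin{cases}\big(\log(en)/n\big)^{1/(2T)},&d=2,\ \gamma<2,\\ n^{-1/(m+\kappa)},&\text{otherwise.}\end{cases}$$
In Sections 1–5, constants depend only on $d,T,L,q$ and, under (M), on $A,a$. In particular they do not depend on $\Gamma$.

**Theorem 1 (minimax rate).**

(a) There is an estimator $\widetilde\mu$, depending only on the sample and on $d,T,L,q$, with the following property. If $\mu\in\mathcal K(L,q)$, (M) or (V) holds, and $\gamma\ne2\vee d$, then
$$\mathbb E\,\mathcal{AW}(\mu,\widetilde\mu)\le C\rho(n).$$
If $\gamma=2\vee d$, the bound holds with an extra factor $\log^2(en)$.

(b) Fix either condition and its parameters, and let $n$ exceed a sufficiently large constant. For every estimator $\check\mu$ there is a sample satisfying that condition, with marginal $\mu\in\mathcal K(L,q)$, such that
$$\mathbb E\,\mathcal{AW}(\mu,\check\mu)\ge c\rho(n).$$
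Under (M) the sample can be taken stationary. Under (V) it can be taken with $\Gamma_\eta\le\Gamma$.

Theorem 1 improves (1) and (2) in three ways.

1. **Dependence on $\eta$.** The factor $\Gamma_\eta^{1/2}$ becomes $\Gamma_\eta^{1/(m+\kappa)}$, and this power is optimal. The error tends to zero whenever $\Gamma_\eta=o(N)$.

2. **Weaker mixing.** Any polynomial strong mixing rate is allowed, and the i.i.d. rate persists when $\gamma<2\vee d$. For example, sliding windows of a stationary Gaussian AR(1) process with nonzero coefficient have $\eta\equiv1$, so (2) does not tend to zero. Theorem 1 gives $N^{-1/(T+1)}$.

3. **Tails.** Any moment $q>1$ suffices, and there is no condition on the noise. The hypotheses of (2) imply $\frac q{q-1}<\max\{\bar d,\frac p{p-1}\}$. So our exponent is strictly better, even for i.i.d. data, unless $d\ge3$ and $p\ge\frac d{d-1}$. In that case both equal the optimal $1/(dT)$.

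The proof also improves (1) for the original estimator $\widehat\mu_{\Delta_N}$; see the remark after Proposition 5.

**Theorem 2 (consistency).** Let $(X^i)_{i\ge1}$ have common law $\mu$ with finite first moment. Assume that:

- (M) holds for some $a>0$, or (V) holds for all $N$ with bounded $\Gamma$ (as it does if $\sum_s\eta(s)<\infty$);
- the sequence is stationary, or $\mu$ has a moment of some order greater than 1.

Use uniform grids of mesh $h_N\to0$ with $h_N\ge N^{-r}$ for some $r<1/m$, for example $h_N=\Delta_N$. Then $\mathcal{AW}(\mu,\widehat\mu_{h_N})\to0$ almost surely.

This removes the continuity assumption from [MW, Theorems 4.13 and 4.14], without smoothing and under weaker mixing conditions.

We do not determine the exact logarithmic factor on the boundary $\gamma=2\vee d$, and we do not address concentration inequalities.

## 2. Histograms under strong mixing

The next lemma is the main new ingredient. Put
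$$\chi(v)=\begin{cases}\min\{1,v^{1/(2\vee\lambda)}\},&\lambda\ne2,\\ \min\{1,\sqrt{v\log(e+1/v)}\},&\lambda=2.\end{cases}$$

**Lemma 3.** Assume (M) or (V). If $E_1,\dots,E_K$ are disjoint Borel sets of total $\mu$-mass at most $p\in(0,1]$, then
$$\sum_{k=1}^K\mathbb E|\zeta_N(E_k)|\le Cp\,\chi\Big(\frac K{np^\lambda}\Big).$$

Under $\beta$-mixing one could couple blocks with independent copies. No dimension-free coupling of that kind is available under strong mixing. Instead we split the histogram error into a part that is small in $\ell^1$ and a part that is small in $\ell^2$, by truncating at every dyadic time scale. The induction over intervals with gaps is modelled on classical variance bounds for $\rho$-mixing sequences [Pe].

*Proof.* The sum is at most $2p$. Put $u=K/n$ and $v=u/p^\lambda$. We may assume $v\le1$.

**Step 1: variances.** Assume (M). If $|g|\le1$ and $\mu(g\ne0)\le p$, then
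$$|\operatorname{Cov}(g(X^i),g(X^{i+s}))|\le\min\{p,4\alpha(s)\}.$$
For arbitrary $|g|\le 1$, apply this to $g\sum_k\pm\mathbf 1_{E_k}$ and average over the signs, a device of Rio [Ri, Chapter 1]. For an interval $I$ of $\ell$ indices we get
$$\sum_k\operatorname{Var}\sum_{i\in I}(g\mathbf 1_{E_k})(X^i)\le C\ell\,\Lambda(\ell),\qquad\Lambda(\ell)=p+\sum_{s=1}^\ell\min\{p,s^{-a}\}.\tag{3}$$
If $a>1$, then $\Lambda(\ell)\le Cp^{1-1/a}=Cp^{2-\lambda}$. The same averaging applies under (V). So whenever $\lambda<2$,
$$\sum_k\mathbb E|\zeta_N(g\mathbf 1_{E_k})|^2\le Cp^{2-\lambda}/n\qquad\text{for all }|g|\le1.\tag{4}$$
Cauchy–Schwarz now proves the lemma for $\lambda<2$. From here on, assume (M) with $a\le1$.

**Step 2: a covariance inequality.** Let $U,U'$ be finitely valued random vectors in $\mathbb R^K$ with Euclidean norms at most $R$. Suppose they are determined by two blocks of observations at distance at least $s$. Then
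$$|\mathbb E\langle U,U'\rangle-\langle\mathbb EU,\mathbb EU'\rangle|\le8\alpha(s)R^2\tag{5}$$
(cf. Dehling and Philipp [DP]). To see this, put
$$M_{ij}=\mathbb P(U=u_i,U'=u'_j)-\mathbb P(U=u_i)\mathbb P(U'=u'_j).$$
For all signs $\epsilon_i,\epsilon'_j$ we have $|\sum M_{ij}\epsilon_i\epsilon'_j|\le4\alpha(s)$. By Grothendieck's inequality, replacing the products of signs by inner products of vectors in the unit ball costs a factor at most 2.

**Step 3: the decomposition.** Fix an integer $b\ge1$, and put
$$S_I=\sum_{i\in I}\big(\mathbf 1_{E_k}(X^i)-\mu(E_k)\big)_{k\le K}.$$
We construct nondecreasing sequences $c_r,\varepsilon_r,\sigma_r$, for $r\ge2$, with the following property. Every interval $I$ of length $\ell\le2^rb$ carries a centred, finitely valued random vector $V_I$, determined by $(X^i)_{i\in I}$, such that
$$\|V_I\|_1\le c_r\ell,\qquad\mathbb E\|S_I-V_I\|_1\le\varepsilon_r\ell,\qquad\mathbb E\|V_I\|_2^2\le\sigma_r^2\ell.\tag{6}$$

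For $r=2$ take $V_I=S_I$. By (3), we may take $c_2=2$, $\varepsilon_2=0$ and $\sigma_2^2=C\Lambda(4b)$.

Suppose (6) holds for $r$, and let $2^rb<\ell\le2^{r+1}b$. Put $s=\lceil2^{r/2}b\rceil$. Split $I$ into consecutive intervals $I_1,J,I_2$ with $|I_1|=|I_2|=\ell'$ and $|J|\in\{s,s+1\}$. Since $s+1\le 2^{r/2}b+2\le 2^rb$, all three intervals are nonempty and have length at most $2^rb$. Also $|J|\le2^{1-r/2}\ell$.

Put $\delta_r=b^{-a}2^{-ra/4}$. By Markov's inequality, the events
$$\Omega_i=\{\|V_{I_i}\|_2^2>\sigma_r^2\ell'/\delta_r\},\qquad i=1,2,$$
have probability at most $\delta_r$. Let
$$U_i=V_{I_i}\mathbf 1_{\Omega_i^c}+\mathbb E[V_{I_i}\mathbf 1_{\Omega_i}].$$
This is the centred version of $V_{I_i}\mathbf 1_{\Omega_i^c}$, and
$$\|U_i\|_1\le(1+\delta_r)c_r\ell',\qquad\mathbb E\|V_{I_i}-U_i\|_1\le2\delta_rc_r\ell',\qquad\mathbb E\|U_i\|_2^2\le\sigma_r^2\ell'.$$
Applying (5) to the two truncated vectors gives
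$$|\mathbb E\langle U_1,U_2\rangle|\le8As^{-a}\sigma_r^2\ell'/\delta_r\le8A\,2^{-ra/4}\sigma_r^2\ell'.$$
Hence $\mathbb E\|U_1+U_2\|_2^2\le(1+8A2^{-ra/4})\sigma_r^2\ell$.

Set $V_I=U_1+U_2+V_J$. By the triangle inequality, (6) holds at level $r+1$ with
$$c_{r+1}=(1+\delta_r)c_r,\qquad\varepsilon_{r+1}=\varepsilon_r+2\delta_rc_r,\qquad\sigma_{r+1}=\big(1+4A2^{-ra/4}+2^{1-r/4}\big)\sigma_r.$$
Shorter intervals keep the vectors already constructed. All the series involved are geometric, so $c_r\le C$, $\varepsilon_r\le Cb^{-a}$ and $\sigma_r\le C\sigma_2$ for all $r$.

**Step 4: conclusion.** Take $I=\{1,\dots,N\}$ and use $\|\cdot\|_1\le\sqrt K\|\cdot\|_2$. This gives
$$\sum_k\mathbb E|\zeta_N(E_k)|\le Cb^{-a}+C\sqrt{u\Lambda(4b)}.$$
Choose $b=\lceil u^{-1/(1+a)}\rceil$.

If $a<1$, then $\Lambda(4b)\le Cb^{1-a}$, and the bound is $Cu^{1/\lambda}=Cpv^{1/\lambda}$.

If $a=1$, then $\Lambda(4b)\le C\log(e+pb)$ and $pb\le2v^{-1/2}$, and the bound is $Cp\sqrt{v\log(e+1/v)}$. ∎

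## 3. A conditional Wasserstein bound

Let $\mathcal F$ be the set of 1-Lipschitz functions $f:\mathbb R^d\to\mathbb R$ with $f(0)=0$. For a Borel partition $\mathcal G$ of $\mathcal X$ and a Borel map $Y:\mathcal X\to\mathbb R^d$, put
$$D(\mathcal G,Y)=\sum_{G\in\mathcal G}\ \sup_{f\in\mathcal F}\big|\zeta_N(\mathbf 1_G\,f(Y))\big|.$$
This is positively homogeneous in $Y$. We identify a scalar function $w$ with $(w,0,\dots,0)$, so that $\sum_G|\zeta_N(\mathbf 1_Gw)|\le D(\mathcal G,w)$. Define
$$\Psi(u)=u^{1/\kappa}\cdot\begin{cases}\log^{1/2}(e+1/u),&d=2,\ \gamma<2,\\ \log^2(e+1/u),&\gamma=2\vee d,\\1,&\text{otherwise.}\end{cases}$$

**Proposition 4.** Assume (M) or (V). If $\mathcal G$ has at most $K$ cells and $\|Y\|_{L^q(\mu)}\le1$, then
$$\mathbb ED(\mathcal G,Y)\le C\Psi(K/n).$$

*Proof.* Since $\mathbb ED\le2$, we may assume $u=K/n\le1$. Following [DSS, FG], decompose $\mathbb R^d$ into the shells
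$$B_0=\{|y|\le1\},\qquad B_j=\{2^{j-1}<|y|\le2^j\}\quad(j\ge1).$$
Then $\mu(Y\in B_j)\le p_j$, where $p_0=1$ and $p_j=2^{-(j-1)q}$ for $j\ge1$. If $q=\infty$, only $j=0$ occurs.

**All cases except $d=2$, $\gamma<2$.** Let $\mathcal P_{j,l}$ be the dyadic partition of $[-2^j,2^j]^d$ into $2^{dl}$ cubes. Approximate $f\in\mathcal F$ by its values at the centres of these cubes and telescope in $l$. For every finite signed measure $\sigma$ on $[-2^j,2^j]^d$ this gives
$$|\sigma(f)|\le\sum_{l\ge1}2^{j-l}\sum_{Q\in\mathcal P_{j,l}}|\sigma(Q)|.$$
Applying Lemma 3 to the sets $G\cap\{Y\in Q\cap B_j\}$, we obtain
$$\mathbb ED\le C\sum_j2^jp_j\,F(up_j^{-\lambda}),\qquad F(v)=\sum_{l\ge1}2^{-l}\chi(2^{dl}v).\tag{7}$$

Split the sum defining $F$ at $2^{dl}v=1$. For $v\le1$ and $\lambda\neq2$ this gives
$$F(v)\le v^{1/(2\vee\lambda)}\sum_{l:\,2^{dl}v\le1}2^{l(d/(2\vee\lambda)-1)}+2v^{1/d}.$$
For $\lambda=2$ and $d\le2$ the same holds with an extra factor $\log^{1/2}(e+1/v)$. For $\lambda=2$ and $d\ge3$, use $\chi(v)\le Cv^{2/5}$ instead. Altogether, with $\kappa_1=\max\{2,d,\lambda\}$,
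$$F(v)\le C\min\{1,\,v^{1/\kappa_1}\log^{\iota}(e+1/v)\},\qquad \iota=\mathbf 1_{\{d=2\vee\lambda\}}+\tfrac12\mathbf 1_{\{\lambda=2,\,d\le2\}}.$$

If $q=\infty$, then $\kappa_1=\kappa$, and in the cases under consideration $\iota>0$ only when $\gamma=2\vee d$. So (7) proves the claim.

If $q<\infty$, then $\lambda<\gamma$, $2^jp_j\asymp2^{-j(q-1)}$ and $p_j^{-\lambda}\asymp2^{j(q-1)\gamma}$. There are three cases.

- *$\gamma<2\vee d$ and $d\ne2$.* Here $\kappa_1=\kappa>\gamma$ and $\iota=0$. So (7) is at most $Cu^{1/\kappa}\sum_j2^{-j(q-1)(1-\gamma/\kappa)}\le Cu^{1/\kappa}$.

- *$\gamma>2\vee d$.* Choose $\vartheta\in(1/\gamma,1/\kappa_1)$, so that $F(v)\le C\min\{1,v^\vartheta\}$. The resulting terms in (7) increase geometrically until $2^{j(q-1)\gamma}\approx1/u$ and decrease geometrically afterwards. Their sum is at most $Cu^{1/\gamma}$.

- *$\gamma=2\vee d$.* Here $\kappa_1=\gamma$ and $\iota\le1$. There are $O(\log(e+1/u))$ terms before the same threshold, each at most $Cu^{1/\gamma}\log(e+1/u)$. The remaining terms sum to at most $Cu^{1/\gamma}$.

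**The case $d=2$, $\gamma<2$.** We use the Fourier method of Bobkov and Ledoux [BL]. Fix $j$ and $f\in\mathcal F$. Extend $y\mapsto2^{-j}f(2^jy)$ from $[-1,1]^2$ by reflection to a function that is 4-periodic in each variable. The extension is 1-Lipschitz and bounded by 1.

By Parseval's identity, its coefficients in the basis $\phi_k(y)=e^{i\pi k\cdot y/2}$ satisfy $\sum_k(1+|k|^2)|c_k|^2\le C$. Its Fejér mean of order $M=\lceil1/u\rceil$ has multipliers in $[0,1]$ and uniform error at most $CM^{-1/2}$. With $G_j=G\cap\{Y\in B_j\}$, Cauchy–Schwarz gives
$$\sup_{f\in\mathcal F}|\zeta_N(\mathbf 1_{G_j}f(Y))|\le C2^j\Bigg[\sqrt u\,(\mu^N+\mu)(G_j)+\bigg(\sum_{|k|\le M}\frac{|\zeta_N(\mathbf 1_{G_j}\phi_k(2^{-j}Y))|^2}{1+|k|^2}\bigg)^{1/2}\Bigg].$$
Sum over $G$, apply Cauchy–Schwarz again, and use (4) for the real and imaginary parts. Since $\sum_{|k|\le M}(1+|k|^2)^{-1}\le C\log(e+1/u)$, we obtain
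$$\mathbb ED\le C\sqrt{u\log(e+1/u)}\ \sum_j2^jp_j^{1-\lambda/2}.$$
The series converges because $\gamma<2$ is equivalent to $q(1-\lambda/2)>1$. ∎

## 4. Proof of Theorem 1(a)

### 4.1 The grid

Let $h\in(0,1]$. For $q=\infty$ we keep the uniform grid.

For $q<\infty$ we redefine $\varphi_h$, in the spirit of Pierce's quantisation lemma (see [DSS]) and of the non-uniform grids of [AH]. Let $y\in B_j$. If $h2^{jq}\le2^j$, let $\varphi_h(y)$ be the centre of the cube of the lattice $h2^{jq}\mathbb Z^d$ containing $y$. Otherwise put $\varphi_h(y)=0$.

This map takes at most $1+\sum_j(4h^{-1}2^{-j(q-1)})^d\le Ch^{-d}$ values. On $B_j$ it satisfies
$$|y-\varphi_h(y)|\le\min\{h2^{jq},2^j\}\le\min\{h(1+(2|y|)^q),\,1+2|y|\}.$$
Thus for every $q\in(1,\infty]$ and $\mu\in\mathcal K(L,q)$, the variable $\varphi_h(x_t)$ takes at most $Ch^{-d}$ values almost surely, and
$$\|x_t-\varphi_h(x_t)\|_{L^1(\mu)}\le c_qh,\qquad\|x_t-\varphi_h(x_t)\|_{L^q(\mu)}\le3.\tag{8}$$
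Here $c_q=1+2^q$ for $q<\infty$, and $c_\infty=1$. Put $C_0=T(1+L)^T(1+LT)c_q$.

### 4.2 A fixed mesh

**Proposition 5.** Let $\mu\in\mathcal K(L,q)$, and assume (M) or (V). For each $h\in(0,1]$ there is a random variable $Z_h\ge0$ such that
$$\mathcal{AW}(\mu,\widehat\mu_h)\le C_0h+Z_h\ \text{ a.s.},\qquad\mathbb EZ_h\le C\,\Psi\big(h^{-m}/n\big).$$

*Proof.* We adapt the recursion of [BBBW]. For $0\le t<T$, let $\mathcal G_t$ be the partition of $\mathcal X$ by the value $z_G$ of $\varphi_h(x_{1:t})$. Null cells almost surely contain no observation and may be ignored, so $|\mathcal G_t|\le Ch^{-m}$. Let $\mu_G$ and $\mu_G^N$ be the laws of $x_{t+1}$ given $G$ under $\mu$ and $\mu^N$. For an occupied cell $G$, the kernel of $\widehat\mu_h$ at $z_G$ is $\widehat k_t(z_G)=(\varphi_h)_\#\mu^N_G$.

Fix the sample. Build a bicausal coupling $(U,V)$ of $\mu$ and $\widehat\mu_h$ by coupling the kernels optimally at each step. This can be done measurably [Vi, Corollary 5.22]. Write $\mathbf E$ for expectation under this coupling, and put $e_t=\mathbf E|U_t-V_t|$. Then
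$$\mathcal{AW}(\mu,\widehat\mu_h)\le\sum_te_t,\qquad e_{t+1}=\mathbf E\,\mathcal W\big(k_t(U_{1:t}),\widehat k_t(V_{1:t})\big).\tag{9}$$

By convexity of $\mathcal W$, for almost every $u$,
$$\mathcal W(k_t(u),\mu_G)\le L|u-z_G|+L\int|x_{1:t}-z_G|\,\mu(dx\mid G).$$
Define two functions on $\mathcal X$ by
$$w_t=|x_{t+1}-\varphi_h(x_{t+1})|+L\,\mathbb E_\mu\big[|x_{1:t}-\varphi_h(x_{1:t})|\,\big|\,\mathcal G_t\big],\qquad v_t=\mathbb E_\mu\big[|x_{t+1}|\,\big|\,\mathcal G_t\big].$$
The triangle inequality through $\mu_G$ and $\mu^N_G$ gives
$$e_{t+1}\le L\sum_{s\le t}e_s+\mu^N(w_t)+\sum_{G\in\mathcal G_t}\mu^N(G)\,\mathcal W(\mu_G,\mu_G^N).\tag{10}$$

By (8), $\mu^N(w_t)\le(1+LT)c_qh+D(\mathcal G_t,w_t)$. For $f\in\mathcal F$ we have
$$\mu^N(G)\big(\mu^N_G(f)-\mu_G(f)\big)=\zeta_N(\mathbf 1_Gf(x_{t+1}))-\zeta_N(G)\,\mu_G(f),$$
and $|\mu_G(f)|\le v_t$ on $G$. By Kantorovich duality, the last sum in (10) is therefore at most $D(\mathcal G_t,x_{t+1})+D(\mathcal G_t,v_t)$.

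Iterating (10) proves the first assertion with
$$Z_h=(1+L)^T\sum_{t<T}\big[D(\mathcal G_t,w_t)+D(\mathcal G_t,x_{t+1})+D(\mathcal G_t,v_t)\big].$$
By (8) and Jensen's inequality, $w_t$, $x_{t+1}$ and $v_t$ have $L^q(\mu)$-norm at most $C$. Proposition 4 now bounds $\mathbb EZ_h$. ∎

**Remark.** For $q=\infty$ and $h=\Delta_N$, this is the estimator in (1). For $d\ge3$, Proposition 5 replaces $\Gamma_\eta^{1/2}$ by $\Gamma_\eta^{1/d}$. It also gives the i.i.d. rate $N^{-1/(dT)}$ under (M) for every $a>1/(d-1)$, which allows non-summable coefficients. For $d=2$ it replaces $\log (N+1)$ by its square root.

### 4.3 Choosing the mesh from the data

We use a version of Lepski's method [Le]. Let $\mathcal H=\{2^{-i}:0\le i\le\lceil\log_2N\rceil\}$. Put $\nu_h=\widehat\mu_h$ for $h<1$ and $\nu_1=\delta_0$. Note that $\mathcal{AW}(\mu,\nu_1)\le T\le C_0$. Define
$$\widehat h=\min\big\{h\in\mathcal H:\ \mathcal{AW}(\nu_h,\nu_{h'})\le4C_0h'\text{ for all }h'\in\mathcal H\text{ with } h'\ge h\big\},\qquad\widetilde\mu=\nu_{\widehat h}.$$
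This estimator uses no information about the dependence.

Let $\bar h$ be the smallest $h\in\mathcal H$ such that $\mathcal{AW}(\mu,\nu_{h'})\le2C_0h'$ for all $h'\ge h$ in $\mathcal H$. The triangle inequality gives $\widehat h\le\bar h$, and then
$$\mathcal{AW}(\mu,\widetilde\mu)\le\mathcal{AW}(\mu,\nu_{\bar h})+\mathcal{AW}(\nu_{\bar h},\nu_{\widehat h})\le6C_0\bar h.$$

Choose $h_*\in\mathcal H$ with $\rho(n)\le h_*<2\rho(n)$. If $\bar h>h_*$, then by minimality $h=\bar h/2\ge h_*$ satisfies $Z_h>C_0h$. So in every case
$$C_0\bar h\le C_0h_*+2\sum_{h\in\mathcal H,\ h\ge h_*}Z_h.$$
We have $\Psi(tu)\le Ct^{1/(2\kappa)}\Psi(u)$ for $t\le1$, so the bounds on $\mathbb EZ_h$ sum geometrically. Therefore
$$\mathbb E\,\mathcal{AW}(\mu,\widetilde\mu)\le C\rho(n)+C\Psi\big(\rho(n)^{-m}/n\big).$$
By the definitions of $\rho$ and $\Psi$, the last term is at most $C\rho(n)$, or $C\rho(n)\log^2(en)$ if $\gamma=2\vee d$. ∎

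## 5. Proof of Theorem 1(b)

### 5.1 Common framework

We use laws $\mu_\omega$, indexed by binary vectors $\omega$, under which $x=x_{1:T-1}$ is uniform on $[0,1]^m$ and $x_T$ has an $L$-Lipschitz kernel $k_\omega(x)$. The earlier kernels are then constant.

Any bicausal coupling of $\mu_\omega$ and $\mu_{\omega'}$ costs at least $\mathbf E\big[|x-x'|+\mathcal W(k_\omega(x),k_{\omega'}(x'))\big]$. The Lipschitz property then gives
$$\mathcal{AW}(\mu_\omega,\mu_{\omega'})\ge\frac1{1\vee L}\int_{[0,1]^m}\mathcal W(k_\omega(x),k_{\omega'}(x))\,dx.\tag{11}$$

We use Assouad's lemma in the following form. Suppose that:

- $\mathcal{AW}(\mu_\omega,\mu_{\omega'})\ge\delta\sum_i\pi_i|\omega_i-\omega'_i|$, where the weights $\pi_i\ge0$ sum to one;
- changing one coordinate of $\omega$ changes the law of the sample by at most $1/2$ in total variation.

Then every estimator has risk at least $\delta/8$ for some $\omega$. Indeed, let $\mu_{\widehat\omega}$ be a member of the family nearest to the estimator. The loss is at least $\frac\delta2\sum_i\pi_i|\widehat\omega_i-\omega_i|$. Under the uniform prior, each coordinate of $\widehat\omega$ is wrong with probability at least $1/4$.

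For $1/h\in\mathbb N$, partition $[0,1]^m$ into cubes $G$ of side $h$, and put $\theta_G(x)=h^{-1}\operatorname{dist}(x,\mathbb R^m\setminus G)$. Then
$$0\le\theta_G\le1,\qquad \int\theta_G=ch^m,\qquad\sum_G|\theta_G(x)-\theta_G(x')|\le2|x-x'|/h.\tag{12}$$

### 5.2 Rare, large and persistent values

We prove the lower bound $cN^{-1/(m+\gamma)}$, both under (M) and for i.i.d. samples (where $\lambda=1$).

Let $1/h=\lceil N^{1/(m+\gamma)}\rceil$. For a small constant $c_1>0$ put
$$\varepsilon=(c_1h)^{q/(q-1)},\qquad R=\varepsilon^{-1/q},\qquad y_R=(R,0,\dots,0).$$
Thus $\varepsilon R=c_1h$ and $\varepsilon^\lambda=(c_1h)^\gamma$. With $\theta_\omega=\sum_G\omega_G\theta_G$, define
$$k_\omega(x)=(1-\varepsilon\theta_\omega(x))\,\delta_0+\varepsilon\theta_\omega(x)\,\delta_{y_R}.$$
Then $\|x_T\|_{L^q}\le\varepsilon^{1/q}R=1$, and
$$\mathcal W(k_\omega(x),k_{\omega'}(x'))=c_1h\,|\theta_\omega(x)-\theta_{\omega'}(x')|.$$
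By (12), $\mu_\omega\in\mathcal K(L,q)$ if $2c_1\le L$. By (11), the separation condition holds with $\delta=ch$ and weights $h^m$.

**The sample.** On $\{\dagger\}\cup([0,1]^m\times[0,1])$ consider the law $\nu=(1-\varepsilon)\delta_\dagger+\varepsilon\operatorname{Leb}$. Let $b\ge1$ and $W_1\sim\nu$. At each later step, redraw $W_i$ from $\nu$ with probability $1/b$, and otherwise keep the previous value. Let $(U_i)$ be i.i.d. uniform on $[0,1]^m$ and independent of $(W_i)$. Set
$$X^i=\begin{cases}(U_i,0),&W_i=\dagger,\\ \big(x,\ y_R\mathbf 1_{\{v<\theta_\omega(x)\}}\big),&W_i=(x,v).\end{cases}$$
This sequence is stationary with marginal $\mu_\omega$. For $b=1$ it is i.i.d.

**Mixing.** For a stationary Markov chain, $\alpha(s)$ is at most the $\beta$-mixing coefficient. The latter equals the mean total variation distance between the $s$-step kernel and the invariant law [Br]. Applying this to $(W_i,U_i)$ gives
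$$\alpha(s)\le(1-1/b)^s\int\operatorname{TV}(\delta_w,\nu)\,\nu(dw)\le2\varepsilon e^{-s/b}\le2\varepsilon(ab)^as^{-a}.$$
So (M) holds with $b=a^{-1}(A/(2\varepsilon))^{1/a}$, which is at least 1 for large $N$. Both for this choice and in the i.i.d. case, $1/b\le C\varepsilon^{\lambda-1}$.

**Indistinguishability.** Let $\omega,\omega'$ differ only at $G$, and generate both samples from the same $(W_i,U_i)$. They agree unless some draw from $\nu$ falls in $G\times[0,1]$. That event has probability at most
$$(1+N/b)\,\varepsilon h^m\le\varepsilon+CN\varepsilon^\lambda h^m\le\varepsilon+Cc_1^\gamma,$$
which is at most $1/2$ for small $c_1$. Assouad's lemma gives the lower bound $cN^{-1/(m+\gamma)}$.

### 5.3 The bounded i.i.d. obstruction

This part parallels the lower bound of [PMK]. We include a short proof to keep the paper self-contained. The stopping argument goes back to [AKT] and [Ta].

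Let $\psi$ vanish outside $[0,1]$ and interpolate linearly the values $0,1,-2,1,0$ at $0,\frac14,\frac12,\frac34,1$. It is orthogonal to affine functions. For a 4-adic cube $Q=z+[0,\ell_Q]^d\subset[0,1]^d$, put $\psi_Q(y)=\prod_i\psi((y_i-z_i)/\ell_Q)$.

Let $\mathcal Q$ consist of $J$ consecutive generations of such cubes. For $\tau\in\{-1,0,1\}^{\mathcal Q}$ put
$$g_\tau=\sum_Q\tau_Q\ell_Q^{-1}\psi_Q,\qquad H=\sum_Q|\tau_Q||Q|,\qquad\|g\|_*=\sup_{f\in\mathcal F}\int fg.$$

**Lemma 6.** If $J=1$ or $d=2$, then $cH/\sqrt J\le\|g_\tau\|_*\le C\sqrt J$.

*Proof.* Define $\widetilde\psi_Q$ like $\psi_Q$, but with the first factor $\psi$ replaced by its compactly supported primitive. Each of the families $(\psi_Q)$, $(\widetilde\psi_Q)$ and $(\partial_i\psi_Q)$ is orthogonal in $L^2$. For $J=1$ this holds because the supports do not overlap. For nested squares, integrate first in a coordinate where both factors are unmodified: the coarser factor is affine on the support of the finer one.

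Since $g_\tau=\partial_1\sum_Q\tau_Q\widetilde\psi_Q$, integration by parts gives $\|g_\tau\|_*\le C\sqrt H\le C\sqrt J$.

For the lower bound with $J=1$, test against the $C$-Lipschitz function $\sum_Q\tau_Q\ell_Q\psi_Q$.

Now let $d=2$. Let $f^Q$ be the sum of $\tau_P\ell_P\psi_P$ over the strict ancestors $P\in\mathcal Q$ of $Q$. Each summand is bilinear on $Q$, with second derivatives $O(1/\ell_P)$. Hence $\nabla f^Q$ oscillates by at most a constant $C_1$ inside $Q$.

Fix $R>C_1$. Call $Q$ *active* if all its strict ancestors in $\mathcal Q$ are active and $|\nabla f^Q|\le R$ inside $Q$. Put
$$f=\sum_{Q\text{ active}}\tau_Q\ell_Q\psi_Q.$$
Then $|\nabla f|\le R+C$ almost everywhere, and $\int|\nabla f|^2\le C_2H$ by orthogonality.

Inside a maximal inactive cube $Q$ we have $f=f^Q$, so $|\nabla f|\ge R-C_1$ there. Choose $R=C_1+\sqrt{2C_2J}$. By Chebyshev's inequality, the union of the inactive cubes has measure at most $H/(2J)$. Summing over the $J$ generations gives $\sum_{Q\text{ inactive}}|Q|\le H/2$.

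Therefore $\int fg_\tau=c\sum_{Q\text{ active}}|\tau_Q||Q|\ge cH/2$, while $f$ is $C\sqrt J$-Lipschitz. ∎

Let $\rho_0=N^{-1/(m+(2\vee d))}$ if $d\ne2$, and $\rho_0=(\log(eN)/N)^{1/(2T)}$ if $d=2$. Take $h=4^{-k}\in(\rho_0/4,\rho_0]$. Let $\mathcal Q$ consist of:

- generation $0$, if $d=1$;
- generations $0,\dots,k-1$, if $d=2$;
- generation $k$, if $d\ge3$.

For $\omega=(\omega_{G,Q})$, let $k_\omega(x)$ have the density
$$1+\frac{c_1h}{\sqrt J}\sum_G\theta_G(x)\,g_{\omega_G}(y),\qquad y\in[0,1]^d.$$
We have $\|g_{\omega_G}\|_\infty\le C/h$, so this density is at least $1/2$ for small $c_1$. By Lemma 6 and (12), the kernel is $L$-Lipschitz for small $c_1$. By Lemma 6 and (11), the separation condition holds with $\delta=ch$ and weights $h^m|Q|/J$.

For $N$ i.i.d. observations, bound the Kullback–Leibler divergence by $N$ times the $\chi^2$-divergence of one observation. Changing $\omega_{G,Q}$ then costs at most
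$$CN\,\frac{c_1^2h^2}J\,h^m\ell_Q^{d-2}=Cc_1^2\,\frac{Nh^{m+(2\vee d)}}J\le Cc_1^2.$$
For $d=2$ we used $J\asymp\log N$. Pinsker's inequality and Assouad's lemma give the lower bound $c\rho_0$.

### 5.4 Conclusion

Independent samples satisfy (M). Use Section 5.2 when $\gamma\ge2\vee d$ and Section 5.3 when $\gamma<2\vee d$. This proves Theorem 1(b) under (M). It also proves the bound $c\rho(N)$, with $\lambda=1$, for i.i.d. samples.

Under (V), put $b=\lfloor(\Gamma+1)/2\rfloor\ge\Gamma/3$. Take $\lceil N/b\rceil$ i.i.d. observations, repeat each $b$ times consecutively, and keep the first $N$ terms. This sample satisfies (V). It has $\eta(s)=0$ for $s\ge b$, so $\Gamma_\eta\le2b-1\le\Gamma$. Since $n\le\lceil N/b\rceil\le4n$, the i.i.d. lower bound gives $c\rho(n)$. ∎

## 6. Proof of Theorem 2

Lemma 3 uses no assumption on $\mu$. It provides $\vartheta>0$ such that every partition into $K$ sets satisfies
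$$\sum_k\mathbb E|\zeta_N(E_k)|\le C(K/N)^\vartheta.\tag{13}$$
Given $\delta>0$, write $N_k=\lceil(1+\delta)^k\rceil$. All auxiliary parameters below run through countable sets, so the exceptional null sets can be combined.

**Step 1: a strong law.** For each Borel $f$ with $0\le f(x)\le1+|x|$, we claim that $\zeta_N(f)\to0$ almost surely.

If $f\in L^q(\mu)$ for some finite $q>1$, then
$$\mathbb E|\zeta_N(f)|\le\int_0^\infty\min\{CN^{-\vartheta},2\mu(f>y)\}\,dy=O(N^{-\vartheta(1-1/q)}).$$
This gives almost sure convergence along $(N_k)$. Monotonicity of the partial sums, followed by $\delta\to0$, gives it along all integers.

In the stationary case, Birkhoff's theorem gives an almost sure limit. Truncating $f$ shows that $\mathbb E|\zeta_N(f)|\to0$, so the limit is zero.

**Step 2: moving grids.** Fix $t<T$, and let $\mathcal G^N$ be the partition of $\mathcal X$ by the value of $\varphi_{h_N}(x_{1:t})$. We claim that for each Borel set $B\subset\mathbb R^d$,
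$$\sum_{G\in\mathcal G^N}|\zeta_N(G\cap\{x_{t+1}\in B\})|\to0\quad\text{a.s.}\tag{14}$$

Choose $R$ with $\mu(x_{1:t}\notin[-R,R]^{dt})\le\delta$. For $N_k\le N<N_{k+1}$, the lattice $h_N\mathbb Z$ has at most $M_k=2RN_{k+1}^r+1$ points in $[-R,R]$.

In each of the $dt$ scalar coordinates, cut $[-R,R]$ at quantiles into $O(M_k/\delta)$ pieces. Each piece is a single point or an open interval of marginal mass at most $\delta/M_k$. Take the resulting product boxes and the complement of $[-R,R]^{dt}$, and split each according to whether $x_{t+1}\in B$. This gives a partition $\Pi_k$ of $\mathcal X$ with $O(N_k^{rm})$ cells.

Since $rm<1$, (13) shows that the variables $\Theta_k=\sum_{E\in\Pi_k}|\zeta_{N_k}(E)|$ have summable expectations. So $\Theta_k\to0$ almost surely.

For $N_k\le N<N_{k+1}$, let $O_N$ be the union of the complement of $[-R,R]^{dt}$ and the boxes not contained in a single grid cube. Each such box has a side that is an open interval containing a lattice point. Hence $\mu(O_N)\le(m+1)\delta$, and
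$$\sum_{G\in\mathcal G^N}|\zeta_{N_k}(G\cap\{x_{t+1}\in B\})|\le\Theta_k+(\mu^{N_k}+\mu)(O_N)\le2\Theta_k+2(m+1)\delta.$$
The signed measure $\zeta_N-\zeta_{N_k}$ has total variation norm at most $2(N-N_k)/N\le2\delta+o(1)$. Letting $\delta\to0$ proves (14).

**Step 3: Lipschitz test functions.** Partition $[-R,R]^d$ into finitely many sets $B$ of diameter at most $\delta$. Approximate $f\in\mathcal F$ by a constant on each $B$ and by zero outside. This gives
$$D(\mathcal G^N,x_{t+1})\le R\sum_B\sum_G|\zeta_N(G\cap\{x_{t+1}\in B\})|+2\delta+(\mu^N+\mu)\big(|x_{t+1}|\mathbf 1_{\{|x_{t+1}|>R\}}\big).$$
Apply Steps 1 and 2, and then let $\delta\to0$ and $R\to\infty$. It follows that $D(\mathcal G^N,x_{t+1})\to0$ almost surely.

**Step 4: arbitrary kernels.** We approximate the kernel inside the estimate, so the observations never have to be modified.

Fix $\varepsilon>0$. There is a kernel $k'$, Lipschitz with some constant $L'$ and with values supported in some cube $[-R,R]^d$, such that
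$$\int\mathcal W\big(k_t(x_{1:t}),k'(x_{1:t})\big)\,d\mu\le\varepsilon.$$
To construct it, first approximate $k_t$ in this sense by a finite sum $\sum_i\mathbf 1_{E_i}\nu_i$ with compactly supported $\nu_i$. This is possible by separability of the Wasserstein space and dominated convergence. Then approximate $(\mathbf 1_{E_i})_i$ in $L^1$ by a Lipschitz map, and project that map onto the probability simplex.

Use the coupling (9) with $h=h_N$. The triangle inequality gives
$$e_{t+1}\le\varepsilon+L'\sum_{s\le t}e_s+\sum_{G\in\mathcal G^N}\mu^N(G)\,\mathcal W\big(k'(z_G),\mu_G^N\big)+h_N.$$
For $f\in\mathcal F$ we have the identity
$$\mu^N(G)\big(\mu^N_G-k'(z_G)\big)(f)=\zeta_N(\mathbf 1_Gf(x_{t+1}))-\zeta_N(G)\,k'(z_G)(f)+\int_G\big(k_t(x_{1:t})-k'(z_G)\big)(f)\,d\mu.$$
So the sum over $G$ is at most
$$D(\mathcal G^N,x_{t+1})+R\sum_G|\zeta_N(G)|+\varepsilon+L'Th_N.$$
The first two terms tend to zero almost surely, by Step 3 and by (14) with $B=\mathbb R^d$.

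Thus if $e_1,\dots,e_t\to0$ almost surely, then $\limsup_Ne_{t+1}\le2\varepsilon$ almost surely. Since $\varepsilon$ is arbitrary, induction from $t=0$ gives $e_t\to0$ for every $t$. By (9), $\mathcal{AW}(\mu,\widehat\mu_{h_N})\to0$ almost surely. ∎
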